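\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[A power saving for modular categories]
{A power saving in the dimension bound for modular categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
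\subjclass[2020]{Primary 18M20; Secondary 11D68, 11J87}

\begin{abstract}
The known bounds on the dimension of a modular category $\CC$ in terms of its
rank $r$ rest on Landau's argument for sums of unit fractions and are
essentially doubly exponential. The best of them, due to Li, is
$\log\log\FPdim(\CC)=o(r)$. We prove that
$\log\log\FPdim(\CC)=O(r^{8/9}\log r)$ for every modular category, with an
effective constant. We obtain a similar power saving for the largest denominator
of an Egyptian fraction involving few primes, uniformly in those primes. The
point is that a very large denominator forces short approximate relations among
$S$-units at many separated scales. We bound the number of such scales by
Roth's method on a product of Grassmannians.
\end{abstract}
\maketitle

\section{Introduction}
Any attempt to list the modular categories of a given rank must begin by asking
how large they can be. For integral categories an answer was given by Etingof,
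Nikshych and Ostrik \cite[Prop. 8.38]{ENO}. Their argument is the one Landau
\cite{La} used for finite groups. If positive integers $x_1\leq\cdots\leq x_k$
and $b$ satisfy
\begin{equation}\label{egypt}
\frac1b=\sum_{i=1}^k\frac1{x_i},
\end{equation}
then the remainder after $j<k$ terms lies between $1/(bx_1\cdots x_j)$ and
$k/x_{j+1}$, and so
\begin{equation}\label{landau}
\log x_k\leq 2^{k-1}\log(kb).
\end{equation}
Sylvester's sequence shows that doubly exponential growth does occur in
(\ref{egypt}).

Bruillard, Ng, Rowell and Wang \cite{BNRW} proved that there are finitely many
modular categories of each rank $r$, integral or not. Their proof gives no bound
on the dimension, and they asked for one \cite[Question 4.6]{BNRW}. Li \cite{Li}
recently reduced the general case to an equation like (\ref{egypt}) and proved:
\begin{enumerate}
\item $\FPdim(\CC)\leq\exp(90\cdot2^rr^7)$ for $r\geq2$, and
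\item $\FPdim(\CC)\leq\exp(\exp(\eps r))$ for each $\eps>0$ and all sufficiently
large $r$.
\end{enumerate}
The second bound shows that modular categories do not imitate Sylvester's
sequence. It leaves open whether the inner exponent can be lowered to a power of
$r$ less than one. The denominators that come from modular categories involve
few primes, and this led Czenky, McGovern, Plavnik, Rowell and Watkins
\cite{CMPRW} to the related problem of bounding Egyptian fractions with a
prescribed set of primes.

We obtain a power saving in both problems:
\begin{thm}
There is an effectively computable absolute constant $c$ such that:
\begin{enumerate}
\item[(a)] every modular category $\CC$ of rank $r\geq2$ satisfies
$$\FPdim(\CC)\leq\exp\bigl(\exp(c\,r^{8/9}\log r)\bigr);$$
\item[(b)] every solution of (\ref{egypt}) with $k\geq2$, in which
$x_1\cdots x_k$ has $\omega$ distinct prime factors, satisfies
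$$\log x_k\leq\exp\bigl(c\,k^{7/8}\omega^{1/8}(\log k)^{9/8}\bigr)\log(kb).$$
\end{enumerate}
\end{thm}
Part (a) is Theorem \ref{main} and assumes neither integrality nor unitarity.
Part (b) is Theorem \ref{fewprimes}. We do not expect (a) to give the true order
of growth, and we do not obtain a singly exponential bound.

If $x_k$ is very large, Landau's argument produces denominators at many
intermediate scales, and most of these scales contain only a few of them. Each
sparse scale gives a short sum of $S$-units that is very small but not zero. The
Subspace Theorem gives no effective bound for one such sum, but its proof bounds
the number of separated scales at which they occur. For sums of $n$ terms, the
interval theorem of Evertse and Ferretti \cite{EF} gives a bound exponential in
$n$, for one fixed system of local exponents. We need a bound polynomial in $n$,
with exponents that vary from scale to scale.

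This is Theorem \ref{scales}. Its proof follows the method of Roth and Schmidt
\cite{Sch}, with Evertse's form of Roth's lemma \cite{Ev} and a probabilistic
dimension count as in \cite{FW,EF}. The exponential loss is avoided by working
in the coordinate ring of a Grassmannian instead of the polynomial ring on its
Pl\"ucker space, and by treating the finite places with the pigeonhole
principle. To reach modular categories we use Li's bound on the centralizer of
the largest weakly integral subcategory. We also use his idea of controlling
large primes by Frobenius--Schur indicators.

Section \ref{notation} states the facts about modular categories that we need.
Section \ref{approx} contains the Diophantine argument. Parts (b) and (a) are
deduced in Sections \ref{fractions} and \ref{modular}, and Section
\ref{conclusions} discusses what remains open.

\section{Notation}\label{notation}
All categories are over $\mathbb{C}$. Constants implied by $O(\cdot)$, and
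constants described as sufficiently large, are absolute and effectively
computable.

Let $\CC$ be a modular category of rank $r\geq2$ with simple objects
$X_0=\one,X_1,\ldots,X_{r-1}$. We refer to \cite[Section 2]{BNRW} for the
following facts. Put $s=S/\sqrt{\dim(\CC)}$. Multiplying the twist matrix by a
suitable root of unity gives a matrix $t=\mathrm{diag}(t_i)$, of finite order
$N$, such that $(s,t)$ defines a linear representation of $SL(2,\Z)$. The matrix
$s$ is symmetric and unitary, each $s_{0i}$ is real and non-zero, and
\begin{equation}\label{sts}
\overline{s_{ij}}=s_{i^*j},\qquad t_{i^*}=t_i,\qquad sts=t^{-1}st^{-1}.
\end{equation}
The characters of the Grothendieck ring $K_0(\CC)$ are
$\chi_j(X_i)=s_{ij}/s_{0j}$. Their values are algebraic integers, with
$|\chi_j(X)|\leq\FPdim(X)$ for every object $X$. Their \emph{formal codegrees}
are
$$f_j=\sum_i|\chi_j(X_i)|^2=\frac1{s_{0j}^2}=\frac{\dim(\CC)}{\dim(X_j)^2}.$$

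By \cite[Theorem II]{DLN} the entries of $s$ lie in $\Q(\zeta_N)$. Moreover, for
each automorphism $\sigma:\zeta_N\mapsto\zeta_N^a$ there are a permutation
$\hat\sigma$ of the labels and signs $\epsilon_\sigma(j)$ with
\begin{equation}\label{galois}
\sigma(s_{ij})=\epsilon_\sigma(j)s_{i\hat\sigma(j)},\qquad
t_{\hat\sigma(j)}=t_j^{a^2}.
\end{equation}
Thus $\sigma(s)$ is unitary and $\sigma(f_j)=f_{\hat\sigma(j)}$. For a prime $p$
we call $j$ \emph{$p$-singular} if $p$ divides the order of $t_j$. By
(\ref{galois}), the Galois orbit of a $p$-singular label has at least $(p-1)/2$
elements.

The Frobenius--Schur indicator $\nu_k(X)$ is the trace of an operator on
$\Hom(\one,X^{\ot k})$ whose $k$-th power is the identity \cite{NS1}. By
\cite[Theorem 7.5]{NS2},
\begin{equation}\label{fs}
\nu_k(X_i)=\sum_{a,b}N_{ab}^i\,s_{0a}s_{0b}\,(t_a/t_b)^k,
\end{equation}
where the $N_{ab}^i$ are the fusion coefficients.

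Put $Y_\sigma=X_{\hat\sigma(0)}$. Let $\BB$ be the fusion subcategory generated
by the objects $Y_\sigma\ot Y_\sigma^*$, let $\EE$ be its M\"uger centralizer,
and put $\beta=\FPdim(\BB)$. We have $\dim(\CC)=\dim(\EE)\dim(\BB)$ by
\cite[Theorem 3.2]{Mu}. The next statement collects Theorem 1.2(i), Lemmas 2.8,
3.2 and 3.4, and Proposition 3.5 of \cite{Li}.

\begin{theorem}[Li]\label{li}\
\begin{enumerate}
\item[(a)] The field $K$ generated by the numbers $\dim(X_i)$ is totally real
and has degree at most $r$.
\item[(b)] $f_j/\sigma(f_j)=\chi_j(Y_\sigma\ot Y_\sigma^*)$, and this number is
an algebraic unit.
\item[(c)] $\FPdim(\EE)$ is an integer, $\FPdim(\CC)=\beta\FPdim(\EE)$, and
$\beta\leq\exp(90r^8)$.
\end{enumerate}
\end{theorem}

We normalize valuations above $p$ so that $p$ has valuation $1$. By (b), $f_j$
has the same valuation $v_p(f_j)$ at all primes above $p$. Hence
$$F_j:=\prod_pp^{v_p(f_j)}$$
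is the geometric mean of the conjugates of $f_j$, and it is constant on Galois
orbits. A simple object $Z$ occurs in $Y_\sigma\ot Y_\sigma^*$ at most
$\FPdim(Z)$ times, so $\FPdim(Y_\sigma\ot Y_\sigma^*)\leq\beta$. By (b), the
ratio of any two conjugates of $f_j$ is therefore at most $\beta$, and
\begin{equation}\label{conj}
\sigma(f_j)\geq F_j/\beta\quad\text{for all $\sigma$ and $j$.}
\end{equation}

\section{Approximate Relations at Many Scales}\label{approx}
In this section we prove the Diophantine result behind both bounds. No
categories appear, and the notation is independent of Section \ref{notation}.
Fix an integer $n\geq2$ and a set $\PP$ of $\omega\geq1$ primes.

\begin{definition}
A real number $Q>1$ is \emph{$(n,\PP)$-admissible} if there are integers
$a_1,\ldots,a_n$ and positive integers $z_1,\ldots,z_n$ such that:
\begin{enumerate}
\item[(i)] all prime factors of the $z_i$ lie in $\PP$, and $z_n=1$;
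\item[(ii)] $z_i\leq Q^2$ and $|a_i|\leq Q^{1/(4n)}$ for all $i$;
\item[(iii)] $|\sum_ia_i/z_i|\leq Q^{-1}$, and $\sum_{i\in J}a_i/z_i\neq0$ for
every non-empty $J\subseteq\{1,\ldots,n\}$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{scales}
Let $c_0$ be a sufficiently large constant and let
$m\geq c_0\,\omega n^7\log(n\omega)$ be an integer. Then there are no
$(n,\PP)$-admissible numbers $Q_1,\ldots,Q_m$ with
$$\log Q_1\geq m^{4m}\quad\text{and}\quad
\log Q_{h+1}\geq m^4\log Q_h\quad(1\leq h<m).$$
\end{theorem}

Let $F$ be a polynomial whose variables are divided into $m$ blocks, and let
$d_1,\ldots,d_m$ be positive integers. A partial derivative of total order $i_h$
in block $h$ has \emph{weighted order} $\sum_hi_h/d_h$. The \emph{index} of $F$
at a point is the least weighted order of a derivative that does not vanish
there. It is unchanged by invertible linear substitutions within the blocks. We
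write $\|F\|$ for the sum of the absolute values of the coefficients of $F$.

We use the following case of Evertse's version of Roth's lemma
\cite[Theorem 3]{Ev}.

\begin{lemma}\label{roth}
Let $m\geq2$, $0<\Theta\leq1$, and $d_h/d_{h+1}\geq2m^2/\Theta$ for $h<m$. Let
$F\in\Z[Z_1,\ldots,Z_m]$ be non-zero and of degree at most $d_h$ in $Z_h$. Let
$\xi_1,\ldots,\xi_m$ be rational numbers whose denominators $H_h$, in lowest
terms, satisfy
$$d_h\log H_h\geq(3m^2/\Theta)^m\,(d_1+\cdots+d_m+\log\|F\|).$$
Then $F$ has index at most $m\Theta$ at $(\xi_1,\ldots,\xi_m)$.
\end{lemma}

We first study a single admissible $Q$. Put $\gamma=1/(4n^2)$ and define linear
forms on $\R^n$ by
$$v_c(u)=u_c\quad(c<n),\qquad v_n(u)=\sum_iu_i/z_i.$$
Parts (a) and (b) of the next lemma are a form of Davenport's lemma
\cite[Chapter IV]{Sch}.

\begin{lemma}\label{geometry}
Let $Q\geq(2n\cdot n!)^{4n}$ be admissible. Then there are an integer $k$ with
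$1\leq k<n$, linearly independent $y_1,\ldots,y_n\in\Z^n$, a set
$I\subset\{1,\ldots,n\}$ of size $n-k$, and real numbers
$\alpha_1,\ldots,\alpha_n$ such that:
\begin{enumerate}
\item[(a)] $\sum_c\alpha_c\leq0$, $\sum_c|\alpha_c|\leq2$, and $\alpha_c\geq-1$
for all $c$.
\item[(b)] $|v_c(y_j)|\leq2^nQ^{\alpha_c}$ for all $c$ and $j$, and
$|v_c(y_j)|\leq2^nQ^{\alpha_c-\gamma}$ if $c\in I$ and $j\leq k$.
\item[(c)] The space
$$U=\{(u_1/z_1,\ldots,u_n/z_n):u\in\R y_1+\cdots+\R y_k\}$$
is defined by equations $x_c=\sum_{i\in\Pi}\xi_{ic}x_i$ $(c\notin\Pi)$. Here
$|\Pi|=k$, the $\xi_{ic}$ are rational, and some $\xi_{ic}$ has denominator at
least $Q^\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $L_c=v_c$ for $c<n$ and $L_n=Qv_n$. Let $\lambda_1\leq\cdots\leq\lambda_n$
be the successive minima of $\Z^n$ for the norm $|u|=\max_c|L_c(u)|$, attained
at independent vectors $g_1,\ldots,g_n$. Since $z_n=1$ we have
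$\lambda_1\geq1$. Minkowski's second theorem gives
$$Q/n!\leq\lambda_1\cdots\lambda_n\leq Q,$$
so $\lambda_n\geq Q^{1/(2n)}$. The vector $a=(a_i)$ is non-zero, and therefore
$\lambda_1\leq|a|\leq Q^{1/(4n)}$. Comparing consecutive terms of the sequence
$\max(\lambda_i,Q^{1/(4n)})$, we find $k<n$ with
\begin{equation}\label{gap}
\lambda_{k+1}\geq Q^\gamma\max(\lambda_k,Q^{1/(4n)}).
\end{equation}
In particular $|a|<\lambda_{k+1}$, so $a$ lies in the span of $g_1,\ldots,g_k$.

Define real vectors $g_j'$ and indices $\pi(j)$ inductively. Start with $g_j$,
and for $i=1,\ldots,j-1$ in turn subtract the multiple of $g_i'$ that makes
$L_{\pi(i)}$ vanish. Call the result $g_j'$, and choose $\pi(j)$ with
$|L_{\pi(j)}(g_j')|=|g_j'|$. Then $L_{\pi(i)}(g_j')=0$ for $i<j$, so $\pi$ is a
permutation. Each subtraction at most doubles the norm, so
$|g_j'|\leq2^{j-1}\lambda_j$.

Subtracting integer multiples of $g_{j-1},\ldots,g_1$ from $g_j$, in this order,
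we obtain an integer vector $y_j=g_j'+\sum_{i<j}\mu_{ij}g_i'$ with
$|\mu_{ij}|\leq1/2$. It satisfies
$$|L_{\pi(i)}(y_j)|\leq2^n\lambda_{\min(i,j)}.$$
Let $Q^{\alpha_{\pi(i)}}$ equal $\lambda_i$ if $\pi(i)\neq n$, and $\lambda_i/Q$
if $\pi(i)=n$. Let $I=\{\pi(k+1),\ldots,\pi(n)\}$. Then (a) follows from
$\lambda_i\geq1$ and $\prod\lambda_i\leq Q$, and (b) follows from (\ref{gap}).

For (c), write $\det(g_1,\ldots,g_{n-1},u)=\sum_c\phi_cu_c$. The $\phi_c$ are
integers, not all zero. The forms $L_c$ have determinant $Q$, so expansion along
the last column gives
$$Q\sum_c\phi_cu_c=\sum_cM_cL_c(u),\qquad
|M_c|\leq n!\,\lambda_1\cdots\lambda_{n-1}\leq n!\,Q/\lambda_n.$$
Hence $\phi_n=M_n$ and
$$|\phi_c-\phi_n/z_c|\leq\eta:=n!\,Q^{-1/(2n)}<1/2.$$
It follows that $\phi_n\neq0$. Let $J=\{c:\phi_c\neq0\}$. For $c\in J$ we have
$|\phi_n/z_c|\geq1/2$, and so $|\phi_cz_c/\phi_n-1|\leq2\eta$. The form
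$\sum_{c\in J}(\phi_cz_c/\phi_n)x_c$ vanishes on $U$. Therefore
\begin{equation}\label{nearly}
\Bigl|\sum_{c\in J}x_c\Bigr|\leq2n\eta\max_c|x_c|\leq Q^{-1/(4n)}\max_c|x_c|
\qquad(x\in U).
\end{equation}

Choose $\Pi$ to index a Pl\"ucker coordinate of $U$ of largest absolute value.
By Cramer's rule, $U$ has equations as in (c) with $|\xi_{ic}|\leq1$. So $U$ has
a basis of vectors with entries among $0$, $1$ and the $\xi_{ic}$. Since
$(a_i/z_i)\in U$ has no vanishing subsum, one of these vectors has
$\sum_{c\in J}x_c\neq0$. By (\ref{nearly}), the product of the denominators of
its entries is at least $Q^{1/(4n)}$. One of these denominators is thus at least
$Q^\gamma$.
\end{proof}

For $1\leq l<n$, let $R_{l,d}$ be the $\Q$-span of the products of $d$ maximal
minors of an $l\times n$ matrix of variables. This is the irreducible
$\mathfrak{sl}_n$-module whose highest weight is $d$ times the $l$-th
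fundamental weight. Its dimension is a polynomial in $d$ of degree $l(n-l)$.

Write $p_J$ for the minor on the set of columns $J$. Any ordering of the columns
induces a componentwise partial order on these sets. The \emph{standard
monomials} $p_{J_1}\cdots p_{J_d}$ with $J_1\leq\cdots\leq J_d$ form a basis of
$R_{l,d}$; see \cite[Chapters 8 and 9]{Fu}. Each of them is homogeneous in every
column.

\begin{lemma}\label{moments}
Let $|I|=l$, order the columns so that those in $I$ come first, and let $\alpha$
satisfy Lemma \ref{geometry}(a). Choose a standard monomial of degree $d$
uniformly at random. Let $w_c$ be its degree in column $c$, and let $e$ be the
number of its factors equal to $p_I$. If $d$ is large enough in terms of $n$,
then
$$W=\frac1d\Bigl(\sum_c\alpha_cw_c-\gamma e\Bigr)$$
satisfies $|W|\leq3$, has mean at most $-1/(4n^4)$, and has variance at most
$7/n$.
\end{lemma}
\begin{proof}
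The first claim holds because $w_c$ and $e$ lie between $0$ and $d$. Weight
multiplicities are symmetric in the columns, so each $w_c$ has mean $dl/n$. Thus
$\sum\alpha_cw_c$ has mean at most $0$.

Since $I$ is the least element of the partial order, exactly $\dim R_{l,d-j}$
standard monomials have $e\geq j$. The mean of $e/d$ is therefore
$$\frac1d\sum_{j=1}^d\frac{\dim R_{l,d-j}}{\dim R_{l,d}},$$
which tends to $1/(l(n-l)+1)>1/n^2$ as $d\to\infty$. This proves the second
claim.

Let $A$ be a traceless diagonal matrix. Taking the trace of the Casimir
operator, whose eigenvalue on $R_{l,d}$ is $d(d+n)l(n-l)/n$, gives
$$\frac{\tr(A^2\mid R_{l,d})}{\dim R_{l,d}}
=\frac{d(d+n)\,l(n-l)}{n(n^2-1)}\sum_cA_{cc}^2.$$
Apply this to the traceless part of $\mathrm{diag}(\alpha_c)$, for which
$\sum A_{cc}^2\leq4$. For $d\geq n$ it shows that $d^{-1}\sum\alpha_cw_c$ has
variance at most $8/(3n)$. So $W$ has variance at most
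$16/(3n)+2\gamma^2\leq7/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scales}]
Suppose that $Q_1,\ldots,Q_m$ exist. Apply Lemma \ref{geometry} to each $Q_h$,
mark the resulting data with the index $h$, and put $l_h=n-k_h$. Set
$$q_h=\log Q_h,\qquad\eps=\frac1{16n^4},\qquad\Theta=\frac\eps8,\qquad
d_h=\lceil\Omega/q_h\rceil.$$
Here $\Omega\geq q_m$ is taken so large that Lemma \ref{moments} applies to every
$d_h$. With $\delta=\sum_hd_h$ we have
\begin{equation}\label{degrees}
\Omega\leq d_hq_h\leq2\Omega,\qquad d_h/d_{h+1}\geq m^4/2,\qquad
\delta\leq2m^{1-4m}\,\Omega.
\end{equation}

Block $h$ of our variables is an $l_h\times n$ matrix $X^h$. Let $Y^h$ be
obtained from $X^h$ by replacing its last column with the sum of all its columns.
Put $R=\bigotimes_hR_{l_h,d_h}$, and order the columns of block $h$ so that $I_h$
comes first. The products of standard monomials in the $X^h$ form a basis of $R$,
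which we call the $X$-basis. The space $R$ is stable under column operations, so
the same products in the $Y^h$ form a second basis, the $Y$-basis.

\medskip\noindent
\emph{Step 1: the infinite place.}
Consider an ordinary monomial in the entries of the $Y^h$. Let $w_{hc}$ be its
degree in column $c$ of block $h$, and let $e_h$ be its total degree in the
variables $Y^h_{1c}$ with $c\in I_h$. Call the monomial \emph{small} if
\begin{equation}\label{small}
\sum_hq_h\Bigl(\sum_c\alpha_{hc}w_{hc}-\gamma e_h\Bigr)\leq-3\eps m\Omega.
\end{equation}

A uniformly random element of the $Y$-basis determines independent variables
$W_1,\ldots,W_m$ as in Lemma \ref{moments}. Put $W=\sum_h(d_hq_h/\Omega)W_h$.
Every term of the minor $p_{I_h}(Y^h)$ contains a variable $Y^h_{1c}$ with
$c\in I_h$. So a basis element with $W\leq-3\eps m$ is a linear combination of
small monomials.

The mean of $W$ is at most $-4\eps m$ and its variance is at most $28m/n$. Each
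summand differs from its mean by at most $12$. By Bernstein's inequality, the
probability that $W>-3\eps m$ is at most
$$\exp\Bigl(-\frac{\eps^2m^2}{2(28m/n+4\eps m)}\Bigr)
\leq\rho:=\exp\Bigl(-\frac m{2^{14}n^7}\Bigr).$$
Consequently the elements of $R$ that involve only small monomials form a
subspace of codimension at most $\rho\dim R$.

\medskip\noindent
\emph{Step 2: the finite places.}
To an element of the $X$-basis with column degrees $w_{hc}$ attach the integer
$z^w=\prod_{h,c}z_{hc}^{w_{hc}}$. Its prime factors lie in $\PP$, and
$\log z^w\leq4nm\Omega$. For each $p\in\PP$, record which interval of length
$\eps m\Omega/\omega$ contains the logarithm of the $p$-part of $z^w$. This
divides the $X$-basis into at most $(65n^5\omega)^\omega$ classes. Let
$\mathcal{A}$ be a largest class. If $c_0\geq2^{18}$, then
$$|\mathcal{A}|\geq(65n^5\omega)^{-\omega}\dim R\geq2\rho\dim R.$$
Let $z^*$ be the least common multiple of the numbers $z^w$ attached to
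$\mathcal{A}$. For each of them,
\begin{equation}\label{lcm}
z^*/z^w\leq\exp(\eps m\Omega).
\end{equation}

\medskip\noindent
\emph{Step 3: the auxiliary polynomial.}
We seek an integer combination $P$ of the elements of $\mathcal{A}$ that involves
only small monomials when written in the $Y^h$. This is a system of linear
equations with integer coefficients of absolute value at most
$(n\cdot n!)^\delta$. It has $|\mathcal{A}|\leq2^{n\delta}$ unknowns, and by
Steps 1 and 2 its rank is at most $|\mathcal{A}|/2$. Siegel's lemma, applied to a
maximal independent set of the equations, gives a solution $P\neq0$ with
\begin{equation}\label{height}
\log\|P\|=O(n^2\delta).
\end{equation}
Here $P$ is regarded as a polynomial in the $X^h$.

Define $\widetilde P(u)$ by substituting $X^h_{\nu c}=u^h_{\nu c}/z_{hc}$ in
$z^*P$. By (\ref{lcm}), $\widetilde P$ has integer coefficients and
$\|\widetilde P\|\leq\exp(\eps m\Omega)\|P\|$.

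Let $V^h_{\nu c}$ be the value of the form $v_{hc}$ on row $\nu$ of $u^h$. Under
our substitution $Y^h_{\nu c}=V^h_{\nu c}/z_{hc}$. So $\widetilde P$, written in
the variables $V^h_{\nu c}$, involves only monomials satisfying (\ref{small}).
Moreover
$$u^h_{\nu c}=V^h_{\nu c}\quad(c<n),\qquad
u^h_{\nu n}=V^h_{\nu n}-\sum_{c<n}V^h_{\nu c}/z_{hc}.$$
Hence the absolute values of the coefficients of $\widetilde P$ in these
variables add up to at most
\begin{equation}\label{coeffs}
\exp\bigl(\eps m\Omega+O(n^2\delta)\bigr).
\end{equation}

\medskip\noindent
\emph{Step 4: non-vanishing.}
We claim that $P$ has index at most $m\Theta$ at some real point at which the
first row of each $X^h$ lies in $U_h$. Suppose not.

Let $\Delta_h(X^h)$ be the determinant of the $l_h\times l_h$ matrix obtained by
evaluating, on the rows of $X^h$, the forms $x_c-\sum_i\xi_{ic}x_i$ that define
$U_h$. If $\Delta_h(X^h)=0$, then an invertible row operation puts the first row
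of $X^h$ in $U_h$. Row operations multiply $P$ by non-zero constants. So $P$ has
index greater than $m\Theta$ at every real point with
$\Delta_1=\cdots=\Delta_m=0$.

We now degenerate these hypersurfaces. In block $h$, let $\xi_h=\xi_{i_0c_1}$ be
a coefficient with denominator at least $Q_h^\gamma$. Let $c_1,\ldots,c_l$ be the
columns outside $\Pi_h$, where $l=l_h$. Call the variables $X^h_{1i_0}$ and
$X^h_{1c_1},\ldots,X^h_{lc_l}$ \emph{marked}. Write $\kappa*X$ for the result of
multiplying all marked variables by $\kappa$. As $\kappa\to\infty$ we have,
coefficient by coefficient,
$$\kappa^{-l}\Delta_h(\kappa*X^h)\longrightarrow
\pm\bigl(X^h_{1c_1}-\xi_hX^h_{1i_0}\bigr)X^h_{2c_2}\cdots X^h_{lc_l}.$$
Similarly $P(\kappa*X)$, divided by a suitable power of $\kappa$, tends to the
part $P^*$ of $P$ of highest total degree in the marked variables.

Take a point $X$ such that, in every block,
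\begin{equation}\label{hyperplane}
X^h_{1c_1}=\xi_hX^h_{1i_0}
\end{equation}
and $X^h_{2c_2}\cdots X^h_{lc_l}\neq0$. The polynomial $\Delta_h$ has degree one
in $X^h_{1c_1}$. Adjusting this variable, we obtain points $X(\kappa)\to X$ with
$\Delta_h(\kappa*X^h(\kappa))=0$ for all $h$. Having index greater than $m\Theta$
is a closed condition on the polynomial and the point together. So $P^*$ has
index greater than $m\Theta$ at $X$. By continuity this holds at every point
satisfying (\ref{hyperplane}) for all $h$.

Put $X^h_{1i_0}=1$ and $Z_h=X^h_{1c_1}$ in $P^*$. No two monomials are merged,
because $P^*$ is homogeneous of degree $d_h$ in the first row of $X^h$. Expand
the result in monomials in the variables other than the $Z_h$, and let
$F\in\Z[Z_1,\ldots,Z_m]$ be a non-zero coefficient. Then $F$ has degree at most
$d_h$ in $Z_h$, it satisfies $\|F\|\leq\|P\|$, and it has index greater than
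$m\Theta$ at $(\xi_1,\ldots,\xi_m)$.

On the other hand $1/\Theta\leq m$, so $d_h/d_{h+1}\geq2m^2/\Theta$ by
(\ref{degrees}). The denominator $H_h$ of $\xi_h$ satisfies
$d_h\log H_h\geq\gamma\Omega$. By (\ref{degrees}) and (\ref{height}),
$$(3m^2/\Theta)^m(\delta+\log\|F\|)=O\bigl(n^2m(3/m)^m\,\Omega\bigr),$$
which is less than $\gamma\Omega$ when $c_0$ is large. This contradicts Lemma
\ref{roth} and proves the claim.

\medskip\noindent
\emph{Step 5: a small integer point.}
By Step 4, some derivative of $\widetilde P$ of weighted order at most $m\Theta$
does not vanish identically on the space where the first row of each $u^h$ lies
in the span of $y_{h1},\ldots,y_{hk_h}$. Parametrize this space by writing the
first row as a combination of these vectors, and every other row as a combination
of $y_{h1},\ldots,y_{hn}$. The derivative becomes a non-zero polynomial $G$. It
has at most $n^2$ parameters from block $h$, and degree at most $d_h$ in each of
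them.

Put $E=n^2/\Theta=128n^6$. A non-zero polynomial of degree at most $d$ over an
integral domain of characteristic zero vanishes to order at most $d/E$ at one of
$1,\ldots,E$. Apply this to $G$ one parameter at a time, differentiating and
substituting at each stage. We find values of the parameters in $\{1,\ldots,E\}$
at which $G$ has index at most $mn^2/E=m\Theta$.

Let $u$ be the corresponding integer point. Then $\widetilde P$ has index at most
$2m\Theta$ at $u$. So some Taylor coefficient $A$ of $\widetilde P$ at $u$ is a
non-zero integer, and its orders $i_h$ in the blocks satisfy
$\sum_hi_h/d_h\leq2m\Theta$.

\medskip\noindent
\emph{Step 6: the contradiction.}
Consider the complex polydisc about $u$ with radius $Q_h^{-2}$ in the variables
of block $h$. Put $E'=n(2^nE+1)$. We have $\alpha_{hc}-\gamma\geq-2$, so Lemma
\ref{geometry}(b) shows that throughout the polydisc
$$|V^h_{\nu c}|\leq E'Q_h^{\alpha_{hc}},\qquad
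|V^h_{1c}|\leq E'Q_h^{\alpha_{hc}-\gamma}\quad(c\in I_h).$$
The total degree of $\widetilde P$ is at most $n\delta$, and $\log E'=O(n)$. By
(\ref{small}) and (\ref{coeffs}), we have
$|\widetilde P|\leq\exp(-2\eps m\Omega+O(n^2\delta))$ on the polydisc. Also
$$\prod_hQ_h^{2i_h}\leq\exp(8m\Theta\Omega)=\exp(\eps m\Omega).$$
Cauchy's inequality now gives
$$1\leq|A|\leq\exp\bigl(-\eps m\Omega+O(n^2\delta)\bigr).$$
By (\ref{degrees}) the right side is less than $1$ when $c_0$ is large. This
contradiction completes the proof.
\end{proof}

\section{Egyptian Fractions with Few Primes}\label{fractions}
In this section we obtain admissible numbers from the remainders in
(\ref{egypt}). The \emph{$\PP$-free part} of a positive integer is its largest
divisor having no prime factor in $\PP$.

\begin{lemma}\label{window}
Let $x_1\leq\cdots\leq x_k$ satisfy (\ref{egypt}). Let $n\geq2$,
$r\geq\max(k,n,5)$, $B\geq\log(rb)$ and $q=r^3B$. Suppose that:
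\begin{enumerate}
\item[(a)] at most $n-1$ indices $i$ satisfy $B<\log x_i\leq2q$;
\item[(b)] for each such $i$, the $\PP$-free part of $x_i$ is at most $\exp(B)$;
\item[(c)] $\log x_k>2q$.
\end{enumerate}
Then $Q=\exp(q)$ is $(n,\PP)$-admissible.
\end{lemma}
\begin{proof}
Let $J_0=\{i:\log x_i\leq B\}$, and let $J_1$ be the set of indices in (a). For
$i\in J_1$ write $x_i=z_ix_i'$, where $x_i'$ is the $\PP$-free part. Put
$$M=nb\prod_{i\in J_0}x_i\prod_{i\in J_1}x_i'.$$
Then $M\leq\exp((r+1)B)\leq Q^{1/(4n)}$ and $rM\leq Q$. The number
$$A=M\Bigl(\frac1b-\sum_{i\in J_0}\frac1{x_i}\Bigr)$$
is an integer, and $0<A\leq M$ by (c). Again by (c),
\begin{equation}\label{remainder}
0<A-\sum_{i\in J_1}\frac{M/x_i'}{z_i}
=\sum_{\log x_i>2q}\frac M{x_i}\leq\frac{rM}{Q^2}\leq\frac1Q.
\end{equation}
Since $A\geq1$, the set $J_1$ is not empty.

Each numerator $M/x_i'$ is an integer between $n$ and $M$. By splitting one of
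them into positive integers, we may arrange that exactly $n-1$ terms are
subtracted in (\ref{remainder}). Take $A/1$ as the $n$-th term. A subsum
containing $A$ is positive by (\ref{remainder}), and every other non-empty subsum
is negative. Finally, $z_i\leq Q^2$ for $i\in J_1$.
\end{proof}

\begin{theorem}\label{fewprimes}
Let $x_1\leq\cdots\leq x_k$ satisfy (\ref{egypt}) with $k\geq2$, and let $\omega$
be the number of primes dividing $x_1\cdots x_k$. Then
$$\log x_k\leq\exp\bigl(O(k^{7/8}\omega^{1/8}(\log k)^{9/8})\bigr)\log(kb).$$
\end{theorem}
\begin{proof}
Let $C$ be a sufficiently large constant, and put
$$m=\lceil Ck^{7/8}(\omega\log k)^{1/8}\rceil,\qquad B_j=k^{4j}\log(kb).$$
It suffices to show that $\log x_k\leq B_{3m}$. If $m>k$ this follows from
(\ref{landau}). So assume that $m\leq k$, which implies $k\geq5$ and
$\omega\leq k$.

Put $n=\lfloor k/m\rfloor+1$. Then $2\leq n\leq2k/m\leq k$, and
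$$c_0\,\omega n^7\log(n\omega)\leq2^8c_0\,\frac{\omega k^7\log k}{m^7}\leq m.$$
Let $\PP$ be the set of primes dividing $x_1\cdots x_k$, and suppose that
$\log x_k>B_{3m}$.

Consider the $2m$ intervals $(B_j,B_{j+1}]$ with $m\leq j<3m$. Since $k/n<m$, at
least $m$ of them contain $\log x_i$ for at most $n-1$ indices $i$. For each such
$j$, Lemma \ref{window} with $r=k$ and $B=B_j$ shows that $\exp(k^3B_j)$ is
admissible. The logarithms of these numbers are at least $m^{4m}$, and successive
ones have ratio at least $m^4$. This contradicts Theorem \ref{scales}.
\end{proof}

\begin{cor}
Let $\CC$ be an integral fusion category of rank $r\geq2$, for example the
representation category of a semisimple Hopf algebra. If $\FPdim(\CC)$ has
$\omega$ distinct prime factors, then
$$\log\FPdim(\CC)\leq\exp\bigl(O(r^{7/8}\omega^{1/8}(\log r)^{9/8})\bigr).$$
\end{cor}
\begin{proof}
Give $\CC$ its canonical spherical structure \cite[Props. 8.23, 8.24]{ENO}. By
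\cite[Prop. 2.10 and Theorem 2.13]{Os}, the formal codegrees $f_V$ of the
irreducible representations $V$ of $K_0(\CC)$ satisfy $\sum_V\dim(V)/f_V=1$, and
$\FPdim(\CC)/f_V$ is the dimension of an object of the center of $\CC$. The
center is integral, so the algebraic integers $f_V$ are positive integers
dividing $\FPdim(\CC)$. One of them equals $\FPdim(\CC)$. Apply Theorem
\ref{fewprimes} with $b=1$ and $k=\sum_V\dim(V)\leq r$.
\end{proof}

\section{Dimensions of Modular Categories}\label{modular}
In this section we return to the notation of Section \ref{notation}. We first
show that the $p$-parts of the formal codegrees cannot grow much across a range
of scales containing no $p$-singular label. The use of indicators for this
purpose is due to Li \cite[Sections 4 and 6]{Li}. The underlying congruence is
the one behind the Cauchy theorems of \cite{KSZ,BNRW}. We prove the form we need.

\begin{lemma}\label{largeprimes}
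Let $B\geq\log(36r\beta)$ and $B'\geq12rB$. Let $p$ be a prime such that no
$p$-singular label $i$ has $B<\log F_i\leq B'$. If $\log F_j\leq B'/4$, then
$$v_p(f_j)\leq2\max\{v_p(f_i):\log F_i\leq B\},$$
where the maximum of the empty set is $0$.
\end{lemma}
\begin{proof}
Suppose the inequality fails. Then $v_p(f_j)>0$. For $k\in\Z$ put
$$w_k=(st^ks)_{0j}=\sum_is_{0i}s_{ij}t_i^k=\sum_i\frac{\chi_i(X_j)}{f_i}\,t_i^k.$$
By (\ref{sts}) we have $w_{-k}=\overline{w_k}$ and $w_1=s_{0j}/(t_0t_j)$. So
$f_j|w_1|^2=1$, the number $f_jw_1$ is an algebraic integer, and $w_1$ has
valuation $-v_p(f_j)/2$ at every prime above $p$. Since $\chi_j$ is a character,
(\ref{fs}) gives, for $k\geq1$,
\begin{equation}\label{indsum}
\sum_i\chi_j(X_i)\nu_k(X_i)=f_jw_kw_{-k}=f_j|w_k|^2.
\end{equation}
In particular $f_j|w_k|^2$ is an algebraic integer.

Fix a power $k>1$ of $p$ that is congruent to $1$ modulo the prime-to-$p$ part
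of $N$. Let $\mathfrak p$ be a prime of $\Z[\zeta_N]$ above $p$. Then
$a^k\equiv a\pmod{\mathfrak p}$ for all $a\in\Z[\zeta_N]$. Let $\tau$ be the
linear functional on $K_0(\CC)\ot\Z[\zeta_N]$ giving the coefficient of $\one$.
All $k$-th roots of unity are $1$ modulo any prime above $p$, so
$$\nu_k(X_i)\equiv\dim\Hom(\one,X_i^{\ot k})=\tau(X_i^k)\pmod{\mathfrak p}.$$
The element $z=\sum_i\chi_j(X_i)X_i$ satisfies $\tau(z)=1$, and $z^2=f_jz$ by
orthogonality of characters. The ring $K_0(\CC)$ is commutative, so taking $k$-th
powers is additive modulo $\mathfrak p$. Thus (\ref{indsum}) yields
\begin{equation}\label{cauchy}
f_j|w_k|^2\equiv\sum_i\chi_j(X_i)^k\tau(X_i^k)\equiv\tau(z^k)=f_j^{k-1}\equiv0
\pmod{\mathfrak p}.
\end{equation}

If $i$ is not $p$-singular, then $t_i^k=t_i$. Let $A$ be the set of $p$-singular
labels with $\log F_i\leq B$, and let $A'$ be the set of the remaining
$p$-singular labels. Then $w_1-w_k=\delta+\delta'$, where
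$$\delta=\sum_{i\in A}\frac{\chi_i(X_j)}{f_i}(t_i-t_i^k),\qquad
\delta'=\sum_{i\in A'}s_{0i}s_{ij}(t_i-t_i^k).$$
The number
$$\Gamma=f_j\Bigl(\prod_{i\in A}f_i^2\Bigr)\bigl(|w_1-\delta|^2-|w_k|^2\bigr)$$
is an algebraic integer, since $f_j|w_k|^2$, $f_j|w_1|^2$, $f_jw_1$ and
$\delta\prod_{i\in A}f_i$ all are.

We claim that $\Gamma=0$. Let $\sigma$ be an automorphism of $\Q(\zeta_N)$. Since
$\sigma(s)$ is unitary, $|\sigma(w_k)|\leq1$. Every $i\in A'$ has $\log F_i>B'$.
So the Cauchy--Schwarz inequality and (\ref{conj}) give
$$|\sigma(\delta')|\leq2\Bigl(\sum_{i\in A'}\frac1{\sigma(f_i)}\Bigr)^{1/2}
\leq2\sqrt{r\beta}\,\exp(-B'/2)\leq1.$$
Now $w_1-\delta=w_k+\delta'$, and $\sigma$ commutes with complex conjugation.
Hence the geometric mean of the numbers $|\sigma(\Gamma)|$ is at most
$$F_j\exp(2rB)\cdot6\sqrt{r\beta}\,\exp(-B'/2)
\leq\exp\bigl(2rB+B/2-B'/4\bigr)<1.$$
This proves the claim.

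It follows that $f_j|w_k|^2=|1-\delta/w_1|^2$. We assumed that
$v_p(f_j)/2>v_p(f_i)$ for all $i\in A$. So $\delta/w_1$ and its complex conjugate
both have positive valuation at $\mathfrak p$. Therefore
$f_j|w_k|^2\equiv1\pmod{\mathfrak p}$, contradicting (\ref{cauchy}).
\end{proof}

\begin{theorem}\label{main}
Every modular category $\CC$ of rank $r\geq2$ satisfies
$$\log\FPdim(\CC)\leq\exp\bigl(O(r^{8/9}\log r)\bigr).$$
\end{theorem}
\begin{proof}
As in \cite{Li}, we first obtain an Egyptian fraction from $\EE$. Since $\EE$ is
weakly integral, each simple $X_i\in\EE$ has $\dim(X_i)^2=\FPdim(X_i)^2\in\Z$
\cite[Props. 8.21, 8.24, 8.27]{ENO}. In particular $\dim(\EE)=\FPdim(\EE)$.

The algebraic integer $\dim(\BB)$ lies in $K$, and its conjugates lie between $1$
and $\beta$. Let $b$ be its norm from $K$ to $\Q$. Then $b$ is a positive
integer, and $\log b\leq90r^9$ by Theorem \ref{li}. For $X_i\in\EE$ put
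$$x_i=\frac{b\dim(\EE)}{\dim(X_i)^2}=f_i\cdot\frac b{\dim(\BB)}.$$
The first expression is rational and the second is an algebraic integer. So the
$x_i$ are positive integers, and
$$\sum_{X_i\in\EE}\frac1{x_i}=\frac1b,\qquad\max_ix_i=x_0=b\FPdim(\EE).$$
The second expression also shows that
\begin{equation}\label{compare}
v_p(f_i)\leq v_p(x_i)\leq v_p(f_i)+v_p(b)\ \text{ for all $p$},\qquad
F_i\leq x_i\leq bF_i.
\end{equation}
By Theorem \ref{li}(c) we have $\log\FPdim(\CC)\leq\log x_0+90r^8$, so it remains
to bound $x_0$. In view of (\ref{landau}), we may assume that $r$ is sufficiently
large.

Let $C$ be a sufficiently large constant, and put
$$m=\lceil Cr^{8/9}\rceil\leq r,\qquad n=\lfloor r/m\rfloor+1,\qquad
B_j=r^{6j+10}.$$
Then $2\leq n\leq2r/m\leq r$, and $B_0$ exceeds both $\log(rb)$ and
$\log(36r\beta)$. Let $\PP$ be the set of primes $p\leq2n$, and let
$\omega=|\PP|$. Chebyshev's estimate gives $\omega\log(n\omega)=O(n)$. Also
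$n^8\leq2^8m/C^9$. Hence $m\geq c_0\,\omega n^7\log(n\omega)$.

We claim that $\log x_0\leq B_{3m}$. Suppose not. Since $r/n<m$, there are at
least $m$ integers $j$ with $m\leq j<3m$ such that at most $n-1$ labels $i$ of
$\CC$ satisfy
\begin{equation}\label{sparse}
B_j<\log F_i\leq B_{j+1}.
\end{equation}
Fix such a $j$. We check the hypotheses of Lemma \ref{window} with $B=r^2B_j$ and
$q=r^5B_j$. Note that $2q\leq B_{j+1}/4$. In particular (c) holds.

If $B<\log x_i\leq2q$, then (\ref{compare}) gives $B_j<\log F_i\leq B_{j+1}/4$.
So $i$ satisfies (\ref{sparse}), which proves (a).

To prove (b), let $p\notin\PP$. The Galois orbit of a $p$-singular label has at
least $(p-1)/2\geq n$ elements, and $F_i$ is constant on orbits. So no
$p$-singular label satisfies (\ref{sparse}). Lemma \ref{largeprimes} therefore
applies to $p$ and the pair $(B_j,B_{j+1})$. Take the product over all
$p\notin\PP$ and use (\ref{compare}). For $\log x_i\leq2q$, this shows that the
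$\PP$-free part of $x_i$ is at most
$$b\prod_{\log F_a\leq B_j}F_a^2\leq\exp\bigl((2r+1)B_j\bigr)\leq\exp(B).$$

Thus $\exp(r^5B_j)$ is $(n,\PP)$-admissible for at least $m$ values $j\geq m$.
The logarithms of these numbers exceed $m^{4m}$, and successive ones have ratio
at least $r^6\geq m^4$. This contradicts Theorem \ref{scales}.

Hence $\log x_0\leq r^{18m+10}$, and the theorem follows.
\end{proof}

\section{Conclusions and Future Directions}\label{conclusions}
We have shown that $\log\log\FPdim(\CC)$ is bounded by a power of the rank
strictly less than one. Since $N_{ij}^k\leq\FPdim(X_i)$, the same bound holds for
the fusion coefficients.

The exponent $8/9$ comes from balancing the $r/n$ scales that may contain $n$
labels against the $O(n^8)$ scales that may contain fewer. In the second count, a
factor $n^7$ comes from Lemma \ref{moments} and a factor $n$ from the primes up
to $2n$. Replacing $n^7$ by $n^a$ in Theorem \ref{scales} would give the exponent
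$(a+1)/(a+2)$. So sharpening that power of $n$ cannot by itself lead to a singly
exponential bound.

Known examples are far smaller than our bound allows. The data collected in
\cite{Atlas} suggest that the global dimension grows more slowly than $\exp(r)$.
We therefore ask:
\begin{question}
Is there a constant $c$ such that $\FPdim(\CC)\leq\exp(r^c)$ for every modular
category $\CC$ of rank $r\geq2$?
\end{question}

\end{document}
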